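\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PC}{\textsf{PC}}
\newcommand{\BPC}{\textsf{BPC}}
\newcommand{\FindBPC}{\textsf{FindBPC}}
\newcommand{\uMv}{\mathsf{u^TMv}}
\newcommand{\Mv}{\mathsf{Mv}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bp}{\bar p}
\newcommand{\wt}{\widetilde}

\title{Tight Linear Sketching Lower Bounds for Planted Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
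We study how many adaptive linear measurements of an adjacency matrix are needed to detect a planted $k$-clique in $G(n,1/2)$. Rashtchian, Woodruff, Ye, and Zhu proved a lower bound of $\wt\Omega(n^2/k^4)$ and asked whether the $\wt O(n^2/k^2)$ upper bound from edge probes can be improved. We show that it cannot, apart from logarithmic factors: $\Omega(n^2/(k^2\log n))$ queries are necessary for every $k\le c\sqrt n/\log^{3/2}n$, where $c>0$ is a constant. The proof has two parts. The first is a general lower bound for adaptive sketches of product distributions, in terms of the second moments of the planted signal. The second is a coupling that hides the large second moments of a clique inside a nearly uniform graph. We also obtain nearly tight bounds for detecting and finding planted bicliques, and a better lower bound for matrix-vector queries.
\end{abstract}

\section{Introduction}

In the planted clique problem, we must decide whether a graph was drawn from $G(n,1/2)$ or from $G(n,1/2,k)$, in which $k$ random vertices are made into a clique. Exhaustive search succeeds once $k\ge(2+\varepsilon)\log_2 n$, while the known polynomial-time algorithms need $k=\Omega(\sqrt n)$~\cite{AKS98}. Query models offer a setting in which the difficulty of small cliques can be proved unconditionally. The algorithm has unlimited time, and it pays only for access to the graph.

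If a query reveals one entry of the adjacency matrix, then the complexity is $\wt\Theta(n^2/k^2)$, by a theorem of R\'acz and Schiffer~\cite{RS20}. In the linear sketching model, a query reveals any linear combination of the entries with polynomially bounded integer coefficients. Such queries can compute degrees, cut sizes, and steps of the power method. They can be far stronger than edge probes: when $k$ is a large multiple of $\sqrt n$, one query that counts the edges is enough.

Rashtchian, Woodruff, Ye, and Zhu~\cite{RWYZ21} proved that $\wt\Omega(n^2/k^4)$ linear sketching queries are necessary for $k=n^\gamma$ with $0<\gamma<1/2$. They left open where the truth lies between $n^2/k^4$ and $n^2/k^2$. They also showed that $n^2/k^4$ is the correct answer for the promise problem that their reduction produces. A better bound therefore needs a different argument.

\subsection{Our Results}
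We close this gap for every $\gamma<1/2$. All of our lower bounds hold for adaptive randomized algorithms. Table~\ref{tab:results} compares them with earlier bounds.

\begin{itemize}
\item Our main result is that detecting a planted $k$-clique takes $\Omega(n^2/(k^2\log n))$ linear sketching queries whenever $k\le c\sqrt n/\log^{3/2}n$ (Corollary~\ref{cor:pc}). For $k\ge10\log n$, this is within a factor $O(\log^2n)$ of the upper bound. More generally, $q$ linear queries modulo any integer $Q\ge 2$ have distinguishing advantage
\[
O\Big(\frac kn\sqrt{q\log Q}+\frac{k^2\log n}{n}\Big).
\]
\item A shorter argument gives $\Omega(n^2/(k^3\log n))$ for all $k\le c\sqrt n$ (Section~\ref{sec:warmup}). Thus the complexity is still $\wt\Omega(\sqrt n)$ within a constant factor of the size at which one query suffices.
\item For a planted $r\times s$ biclique with $r\ge s$, we prove $\wt\Omega(n^2/(rs))$ when $r\le c\sqrt n/\log^{3/2}n$, and $\wt\Omega(n^2/(r^2s))$ when $rs\le cn$ (Section~\ref{sec:bpc}). The first bound matches edge probes. The second shows that the algorithm of~\cite{RWYZ21} for $r\gg\sqrt{n\log n}$ is nearly optimal.
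\item In the matrix-vector model, we raise the lower bound for planted clique from $\wt\Omega(n/k^4)$ to $\wt\Omega(n/k^2)$. Here a gap to the $O(n/k)$ upper bound remains.
\end{itemize}

\begin{table}[t]
\centering\small\renewcommand{\arraystretch}{1.3}
\caption{Query complexity up to $\mathrm{polylog}(n)$ factors. The first five rows concern the linear sketching and $\uMv$ models. We write $k_0=c\sqrt n/\log^{3/2}n$ and take $r\ge s$. The upper bounds assume that $k$ and $s$ are at least a large multiple of $\log n$.}
\label{tab:results}
\begin{tabular}{l|l|c|c|c}
\toprule
 & Range & Lower~\cite{RWYZ21} & Lower (new) & Upper~\cite{RS20,RWYZ21}\\
\midrule
\PC & $k\le k_0$ & $n^2/k^4$ & $n^2/k^2$ & $n^2/k^2$\\
\PC & $k_0<k\le c\sqrt n$ & $n^2/k^4$ & $n^2/k^3$ & $n^2/k^2$\\
\BPC & $r\le k_0$ & $n^2/(rs)^2$ & $n^2/(rs)$ & $n^2/(rs)$\\
\BPC & $r\gg\sqrt{n\log n}$, $rs\le cn$ & $n^2/(rs)^2$ & $n^2/(r^2s)$ & $n^2/(r^2s)$\\
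\FindBPC & $r=s=k\le k_0$ & $n^2/k^4$ & $n^2/k^2$ & $n^2/k^2$\\
\PC, $\Mv$ model & $k\le k_0$ & $n/k^4$ & $n/k^2$ & $n/k$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

\subsubsection*{Lower bounds from second moments}
The proof in~\cite{RWYZ21} distributes the edges among $\Theta(k^2)$ players and shows that they must communicate $\Omega(n^2/k^2)$ bits. That bound is nearly tight. The loss comes afterwards, because every player speaks once per query.

We use only two players, who split the edges at random, and we exploit linearity directly. Consider the answers to the queries together with the first player's share of each answer. The square root of their joint distribution is a unit vector. Each integer vector $w$ acts on it by a unitary operator, which translates the first player's shares by the sketch of $w$. A cut-and-paste argument shows that if this operator barely moves the vector, then the algorithm cannot distinguish an input $x$ from $x+w$.

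An entropy bound shows that a typical single edge barely moves the vector. Since the operators commute, Fourier analysis extends this to any random $w$ with small second moments. The triangle inequality would lose a factor equal to the number of planted edges at this step, and the Fourier argument avoids that loss.

\subsubsection*{From $n^2/k^3$ to $n^2/k^2$}
Let $S$ be the indicator vector of the clique, let $p$ be its mean, and let $\xi=S-p$. The planted signal is
\[
SS^{\top}=\xi\xi^{\top}+\big(Sp^{\top}+pS^{\top}-pp^{\top}\big).
\]
The first term has second moment $O(k^2/n^2)$ in every unit direction, which is what we want. The second term records the excess degrees of the clique vertices. It has variance of order $k^3/n^2$ in about $n$ directions, and this limits the direct argument to $n^2/k^3$.

We therefore compare the planted graph with a graph that already contains the second term. This term is too weak to be detected even from the whole graph. However, inserting it leaks a little information about $S$, which changes the mean $p$ and creates a new term of the same form. We insert the new term using fresh randomness, and repeat. The corrections shrink geometrically, so after $O(\log n)$ rounds only $\xi\xi^\top$ and a negligible remainder are left.

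\subsection{Related Work}
The closest work is~\cite{RWYZ21}, and we know of no later improvement of its linear sketching bound for planted clique. Garg, Hastings, Pabbaraju, and Sharan~\cite{GHPS26} prove an $\wt\Omega(n^2/(\ell k^4))$ memory bound for detecting a planted biclique in $\ell$ passes over randomly ordered adjacency lists. Chen and Grossman~\cite{CG19} treat the broadcast congested clique for $k$ up to about $n^{1/4}$. These models allow nonlinear computation, and our results do not apply to them. Edge-probe bounds for other planted subgraphs appear in~\cite{HMP21,Hul26}.

Lower bounds for linear measurements of a planted signal in Gaussian noise are known in both non-adaptive~\cite{WY22} and adaptive~\cite{KW23} settings. Gribelyuk, Lin, Woodruff, Yu, and Zhou~\cite{GLWYZ25} transfer Gaussian lower bounds to integer sketches of discrete Gaussian inputs. Our inputs are single bits, so we argue about them directly.

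Several of our tools have earlier sources. Hellinger distance, cut-and-paste, and the decomposition of information over coordinates are the basic tools of Bar-Yossef, Jayram, Kumar, and Sivakumar~\cite{BJKS04}. The comparison of $x+w$ and $x-w$ in Lemma~\ref{lem:cut} was suggested by an inequality of Regev and Stephens-Davidowitz for Gaussians on lattices~\cite{RSD17}. Fourier analysis has been used before to relate communication protocols to linear sketches~\cite{HLY19}. The repeated posterior updates in Section~\ref{sec:pc} are modeled on iterative algorithms for finding hidden cliques~\cite{DGP14,DM15}, although we use them to build a coupling.

\section{Preliminaries}
Throughout, $c>0$ is a sufficiently small absolute constant, and $\wt O,\wt\Omega,\wt\Theta$ hide $\mathrm{polylog}(n)$ factors. For $\mu\in[0,1]^{\cE}$, let $\Ber(\mu)$ be the product distribution on $\{0,1\}^{\cE}$ with mean $\mu$. We write $\|\cdot\|$ for the Euclidean norm and $\TV$ for the total variation distance between laws. Entropy and divergence are measured in nats.

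\subsection{Problems and Query Models}\label{sec:models}
\begin{itemize}
\item \textbf{Planted Clique (\PC).} Distinguish $G(n,1/2)$ from $G(n,1/2,k)$, where $k\ge2$.
\item \textbf{Bipartite Planted Clique (\BPC).} Distinguish a uniform bipartite graph with $n$ vertices on each side from one with a randomly located $r\times s$ biclique added. In \FindBPC, the biclique is present and must be output.
\end{itemize}
To solve a problem means to succeed with probability at least $9/10$. The \emph{advantage} of an algorithm is the difference between its acceptance probabilities under the two hypotheses.

\paragraph{Query Models.}
Let $\cE$ be the set of potential edges. We encode a graph by $x\in\{0,1\}^{\cE}$, with $x_e=1$ if $e$ is \emph{absent}. This convention is convenient in Section~\ref{sec:pc}, and it does not affect linear queries.

A \emph{$(q,Q)$-algorithm} adaptively chooses $q$ vectors $a\in\Z_Q^{\cE}$ and learns $\langle a,x\rangle \bmod Q$ for each. We always write
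\[
C=q\ln Q.
\]
A linear sketching query in~\cite{RWYZ21} has polynomially bounded integer coefficients, so its answer is determined by its residue modulo a suitable $Q=\mathrm{poly}(n)$. A $\uMv$ query, which returns $u^\top Av$ for the adjacency matrix $A$, is a special case. An $\Mv$ query returns $Av$ and amounts to $n$ such queries. The case $Q=2$ covers $\mathbb F_2$ sketches and edge probes.

By fixing the random bits, it suffices to bound the advantage of deterministic algorithms. For $y\in\Z_Q^q$, let $M_y\in\Z_Q^{q\times\cE}$ be the matrix whose $i$th row is the query made after the answers $y_1,\dots,y_{i-1}$. We use a zero row if no such query is specified. By induction on the rows, every \emph{integer} vector $x\in\Z^{\cE}$ has a unique transcript $T(x)\in\Z_Q^q$, characterized by
\begin{equation}\label{eq:transcript}
T(x)=y\iff M_yx=y.
\end{equation}

\paragraph{The Partite Problem.}
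We treat cliques and bicliques together. Fix a partition $V_1,\dots,V_k$ of a set of $N$ vertices, and a graph $H$ on $\{1,\dots,k\}$ with at least one edge. Write $u\sim v$ if $u\in V_i$ and $v\in V_j$ for an edge $ij$ of $H$. Let $\cE_H\subseteq\cE$ be the set of these pairs. Choose one uniform vertex from each part, independently, and let $S$ be the indicator vector of the chosen set.

Under the null distribution $P_0$, the input $x$ is uniform. Under the planted distribution $P_1$, we take a uniform $x$ and set $x_{uv}=0$ whenever $u\sim v$ and $S_u=S_v=1$. The relevant parameters are
\[
\bp_u=\frac1{|V_i|}\quad(u\in V_i),\qquad m=\min_i|V_i|,\qquad \rho=\max_{u\sim v}\bp_u\bp_v .
\]
For \PC, take $H=K_k$ and a uniformly random partition into parts of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. The average of $P_1$ over the partition is $G(n,1/2,k)$. Hence a bound on the advantage for every such partition is also a bound for \PC. Here
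\begin{equation}\label{eq:pcparams}
N=n,\qquad m\ge n/(2k),\qquad \rho\le4k^2/n^2 .
\end{equation}

\subsection{Algorithms for Detecting and Finding}\label{sec:upper}
We recall the upper bounds for comparison. For $k\ge10\log n$, one can solve \PC{} by reading the subgraph on $O((n/k)\log n)$ random vertices~\cite{RS20}. Packing $\Theta(\log n)$ entries into each answer gives $O(n^2\log n/k^2)$ queries in the $\uMv$ model and $O(n/k)$ in the $\Mv$ model~\cite[Section~2.2]{RWYZ21}. Similar sampling solves \BPC{} with $\wt O(n^2/(rs))$ probes when $r\ge s\gg\log n$. When $r\gg\sqrt{n\log n}$, summing groups of columns solves it with $\wt O(n^2/(r^2s))$ queries in the $\uMv$ model~\cite[Section~6]{RWYZ21}.

\subsection{Information Theory Preliminaries}
We use Pinsker's inequality $\TV(P,P')\le\sqrt{\KL(P\|P')/2}$ and the standard bounds
\begin{equation}\label{eq:kl}
\big\|\sqrt P-\sqrt{P'}\big\|^2\le\KL(P\|P')\le\ln\E_{P'}\big[(P/P')^2\big].
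\end{equation}
The upper bound shows that a sign with mean $b$ has divergence at most $b^2$ from a uniform sign. The lower bound gives, for random variables $X$ and $F$,
\begin{equation}\label{eq:hell}
\E_X\big\|\sqrt{P_{F\mid X}}-\sqrt{P_F}\big\|^2\le I(X;F).
\end{equation}
We also need a standard form of Shearer's inequality.

\begin{lemma}\label{lem:shearer}
Let $x$ have independent coordinates, and let $F$ be a function of $x$ with entropy at most $h$. Then $\sum_eI(x_e;F)\le h$. If $D\subseteq\cE$ is independent of $x$ and $\Pr[e\in D]\le\gamma$ for all $e$, then $I(x_D;F\mid D)\le\gamma h$.
\end{lemma}
\begin{proof}
Order $\cE$ and put $I_e=I(x_e;F,x_{<e})$. By independence and the chain rule, $\sum_eI_e=I(x;F)\le h$. For the same reason, $I(x_D;F)\le\sum_{e\in D}I_e$ for every fixed $D$. Both claims follow.
\end{proof}

\section{Warm-up: A Lower Bound from the Covariance of the Planted Edges}\label{sec:warmup}
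We first state our general tool and apply it directly. Its proof is in Section~\ref{sec:tool}.

\begin{theorem}\label{thm:tool}
Let $\mu\in[1/4,3/4]^{\cE}$ be fixed, and let $\nu$ be a random vector in $[0,1]^{\cE}$ such that
\begin{enumerate}
\item[(i)] $\E|\nu_e-\mu_e|\le\lambda$ for every $e\in\cE$, and
\item[(ii)] $\E\langle\theta,\nu-\mu\rangle^2\le\lambda\|\theta\|^2$ for every $\theta\in\R^{\cE}$.
\end{enumerate}
Let $x\sim\Ber(\mu)$, and let $x'\sim\Ber(\nu)$ conditionally on $\nu$. Then every deterministic $(q,Q)$-algorithm satisfies $\TV(T(x),T(x'))\le24\sqrt{\lambda C}$.
\end{theorem}

To check condition (ii), we use the following computation.

\begin{lemma}\label{lem:moments}
Suppose that $S$ selects one vertex from each part, independently but not necessarily uniformly. Put $p=\E S$ and $\xi=S-p$. For all real coefficients,
\[
\E\Big(\sum_u\theta_u\xi_u\Big)^2\le\sum_u\theta_u^2p_u,
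\qquad
\E\Big(\sum_{uv\in\cE_H}\theta_{uv}\xi_u\xi_v\Big)^2\le\sum_{uv\in\cE_H}\theta_{uv}^2p_up_v .
\]
\end{lemma}
\begin{proof}
The restrictions of $\xi$ to the parts are independent and centered. On each part, the covariance is $\mathrm{diag}(p)-pp^\top\preceq\mathrm{diag}(p)$. This gives the first bound.

For the second, group the terms by the edges $ij$ of $H$. Two different groups are uncorrelated, since some part occurs in only one of them. Within a group, apply the first bound to $V_i$ and then to $V_j$.
\end{proof}

\begin{theorem}\label{thm:warmup}
Suppose that $m\ge2$ and that $H$ has $h$ edges and maximum degree $d$. Every $(q,Q)$-algorithm for the partite problem has advantage $O(\sqrt{d\rho C}+\sqrt{h\rho})$.
\end{theorem}
\begin{proof}
Let $\nu_{uv}=(1-S_uS_v)/2$ on $\cE_H$ and $\nu_e=1/2$ elsewhere, so that $P_1$ is the average of $\Ber(\nu)$. Put $\mu=\E\nu\in[3/8,1/2]^{\cE}$. Then
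\[
\KL(\Ber(\mu)\|P_0)\le\sum_{uv\in\cE_H}(\bp_u\bp_v)^2\le h\rho .
\]
With $\xi=S-\bp$, we have $2(\mu_{uv}-\nu_{uv})=\xi_u\xi_v+\xi_u\bp_v+\bp_u\xi_v$ on $\cE_H$. By Lemma~\ref{lem:moments}, the inner product of $\theta$ with the quadratic term has second moment at most $\rho\|\theta\|^2$. For the two linear terms together, the same lemma and Cauchy--Schwarz give the bound
\[
\sum_u\bp_u\Big(\sum_{v\sim u}\theta_{uv}\bp_v\Big)^2
\le d\sum_u\sum_{v\sim u}\theta_{uv}^2\bp_u\bp_v\le2d\rho\|\theta\|^2,
\]
since $\sum_{v\sim u}\bp_v\le d$. Also $\E|\nu_e-\mu_e|\le\rho$. Now apply Theorem~\ref{thm:tool} with $\lambda=2d\rho$, together with Pinsker's inequality.
\end{proof}

By~\eqref{eq:pcparams}, the advantage for \PC{} is $O(\sqrt{k^3C}/n+k^2/n)$. This gives our first improvement.

\begin{corollary}
For $k\le c\sqrt n$, solving \PC{} requires $\Omega(n^2/(k^3\log n))$ linear sketching queries.
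\end{corollary}

\section{Adaptive Sketches of Product Distributions}\label{sec:tool}
We now prove Theorem~\ref{thm:tool}. Fix a deterministic algorithm. For a split $\sigma\in\{0,1\}^{\cE}$, let $\sigma\circ x$ denote the coordinatewise product, and define the \emph{extended transcript}
\[
F_\sigma(x)=\big(T(x),\,M_{T(x)}(\sigma\circ x)\big)\in\Z_Q^q\times\Z_Q^q .
\]
Its entropy is at most $2C$. For a random input $x$, the \emph{amplitude} of $x$ under $\sigma$ is the function
\[
(y,a)\mapsto\sqrt{\Pr[F_\sigma(x)=(y,a)]},
\]
which is a unit vector. For $w\in\Z^{\cE}$, define the norm-preserving operator
\[
(U_wf)(y,a)=f(y,a-M_yw).
\]
We write $U_e$ when $w$ is the indicator vector of a single coordinate $e$.

\subsection{Translating the Extended Transcript}
The first lemma relates these operators to shifts of the input. It holds even though the queries made on $x$ and on $x+w$ may be different.

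\begin{lemma}\label{lem:cut}
Let $x$ have independent coordinates, and let $g$ be its amplitude under a fixed $\sigma$. For every fixed $w\in\Z^{\cE}$,
\[
\TV(T(x),T(x+w))\le\|g-U_wg\| .
\]
\end{lemma}
\begin{proof}
For each fixed $y$, let $\alpha_y$ and $\beta_y$ be the mass functions of the independent vectors $M_y(\sigma\circ x)$ and $M_y(x-\sigma\circ x)$. By~\eqref{eq:transcript}, $g(y,a)^2=\alpha_y(a)\beta_y(y-a)$. Define nonnegative functions $g_+$ and $g_-$ by
\[
g_+(y,a)^2=\alpha_y(a-M_yw)\,\beta_y(y-a),\qquad
g_-(y,a)^2=\alpha_y(a)\,\beta_y(y-a+M_yw).
\]
Summing over $a$ gives
\[
\sum_ag_\pm(y,a)^2=\Pr[M_y(x\pm w)=y]=\Pr[T(x\pm w)=y].
\]
In particular, $g_+$ and $g_-$ are unit vectors.

Rearranging the four factors shows that $g\cdot U_wg=g_+\cdot g_-$ pointwise. The two pairs of unit vectors thus have the same inner product, so $\|g_+-g_-\|=\|g-U_wg\|$. Moreover,
\[
g^2-g_+^2=g\,(g-U_wg)+g_+(g_--g_+).
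\]
By Cauchy--Schwarz, $\|g^2-g_+^2\|_1\le2\|g-U_wg\|$. The $y$-marginals of $g^2$ and $g_+^2$ are the laws of $T(x)$ and $T(x+w)$, which proves the lemma.
\end{proof}

Next we bound the total effect of single coordinates. It matters here that each coordinate may fall on either side of the split.

\begin{lemma}\label{lem:single}
Let $x\sim\Ber(\mu)$ with $\mu\in[1/4,3/4]^{\cE}$, and let $f_\sigma$ be its amplitude under $\sigma$. For uniformly random $\sigma$,
\[
\E_\sigma\sum_e\|f_\sigma-U_ef_\sigma\|^2\le64C .
\]
\end{lemma}
\begin{proof}
Fix $e$ and all entries of $\sigma$ other than $\sigma_e$. For $i,b\in\{0,1\}$, let $f_i$ be the amplitude of $x$ when $\sigma_e=i$. Let $f_{ib}$ be the corresponding amplitude of $x$ conditioned on $x_e=b$, and put $\varepsilon_{ib}=\|f_{ib}-f_i\|$.

Changing $\sigma_e$ from $0$ to $1$ leaves $T(x)$ unchanged. It adds $x_e$ times column $e$ of $M_{T(x)}$ to the second component of $F_\sigma(x)$. Hence $f_{10}=f_{00}$ and $f_{11}=U_ef_{01}$, and so
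\[
\|f_1-f_0\|\le\varepsilon_{00}+\varepsilon_{10},\qquad
\|f_1-U_ef_0\|\le\varepsilon_{01}+\varepsilon_{11}.
\]
By the triangle inequality, both $\|f_0-U_ef_0\|$ and $\|f_1-U_ef_1\|$ are at most $\sum_{i,b}\varepsilon_{ib}$. Their squares are therefore at most $4\sum_{i,b}\varepsilon_{ib}^2$.

Each value of $x_e$ has probability at least $1/4$. So~\eqref{eq:hell} gives $\varepsilon_{i0}^2+\varepsilon_{i1}^2\le4I(x_e;F_\sigma(x))$, where $\sigma_e=i$. Averaging over $\sigma$, we obtain
\[
\E_\sigma\|f_\sigma-U_ef_\sigma\|^2\le32\,\E_\sigma I(x_e;F_\sigma(x)).
\]
Sum over $e$ and apply Lemma~\ref{lem:shearer} with $h=2C$.
\end{proof}

The last lemma passes from single coordinates to random shifts.

\begin{lemma}\label{lem:fourier}
Let $w\in\Z^{\cE}$ be random, with $\E\langle\theta,w\rangle^2\le\gamma\|\theta\|^2$ for all $\theta\in\R^{\cE}$. For every fixed $f$,
\[
\E\|f-U_wf\|^2\le\frac{\pi^2\gamma}4\sum_e\|f-U_ef\|^2 .
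\]
\end{lemma}
\begin{proof}
Let $\hat f(y,\chi)$ be the unitary Fourier transform of $f(y,\cdot)$, where $\chi$ ranges over the characters of $\Z_Q^q$. For every integer vector $w$, Plancherel's identity gives
\[
\|f-U_wf\|^2=\sum_{y,\chi}|\hat f(y,\chi)|^2\,|1-\chi(M_yw)|^2 .
\]
For fixed $y$ and $\chi$, the map $w\mapsto\chi(M_yw)$ is a character of $\Z^{\cE}$. It therefore equals $\exp(\mathrm i\langle\theta,w\rangle)$ for some $\theta\in(-\pi,\pi]^{\cE}$. Then
\[
\E|1-\chi(M_yw)|^2\le\E\langle\theta,w\rangle^2\le\gamma\sum_e\theta_e^2\le\frac{\pi^2\gamma}4\sum_e|1-\exp(\mathrm i\theta_e)|^2 .
\]
Multiply by $|\hat f(y,\chi)|^2$, sum over $y$ and $\chi$, and apply Plancherel's identity to each $U_e$.
\end{proof}

\subsection{Overwriting a Sparse Set of Coordinates}
\begin{proof}[Proof of Theorem~\ref{thm:tool}]
Draw $x\sim\Ber(\mu)$ independently of $\nu$. Given $\nu$, construct a set $D$ and values $z\in\{0,1\}^D$, independently for each coordinate and independently of $x$:
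\begin{itemize}
\item If $\nu_e\ge\mu_e$, put $e$ in $D$ with probability $(\nu_e-\mu_e)/(1-\mu_e)$, with value $z_e=1$.
\item If $\nu_e<\mu_e$, put $e$ in $D$ with probability $(\mu_e-\nu_e)/\mu_e$, with value $z_e=0$.
\end{itemize}
Let $x'$ be $x$ overwritten by $z$ on $D$, and let $w=x'-x$. Given $\nu$, we have $x'\sim\Ber(\nu)$. Also given $\nu$, the coordinates of $w$ are independent, with means $\nu_e-\mu_e$ and second moments $|\nu_e-\mu_e|$. Conditions (i) and (ii) now imply
\begin{equation}\label{eq:w}
\Pr[e\in D]\le4\lambda,\qquad \E\langle\theta,w\rangle^2\le2\lambda\|\theta\|^2 .
\end{equation}

Draw $\sigma$ uniformly and independently of everything else, and condition on $(\sigma,D,z,x_D)$. Then $w$ is fixed, and the coordinates of $x$ are still independent. Let $g$ be the amplitude of $x$ under this conditioning, and let $f_\sigma$ be as in Lemma~\ref{lem:single}. By Lemma~\ref{lem:cut} and convexity of total variation distance,
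\[
\TV(T(x),T(x'))\le\E\|g-U_wg\|\le2\,\E\|g-f_\sigma\|+\E\|f_\sigma-U_wf_\sigma\| .
\]

The pair $(D,z)$ is independent of $x$. Hence~\eqref{eq:hell}, Lemma~\ref{lem:shearer}, and~\eqref{eq:w} give
\[
\E\|g-f_\sigma\|^2\le4\lambda\cdot2C=8\lambda C.
\]
The vector $f_\sigma$ depends only on $\sigma$, which is independent of $w$. Hence Lemmas~\ref{lem:single} and~\ref{lem:fourier} and~\eqref{eq:w} give
\[
\E\|f_\sigma-U_wf_\sigma\|^2\le\frac{\pi^2}4\cdot2\lambda\cdot64C=32\pi^2\lambda C.
\]
The theorem follows, since $2\sqrt8+\pi\sqrt{32}<24$.
\end{proof}

\section{Tight Planted Clique Lower Bound for Linear Sketching}\label{sec:pc}
We now remove the factor $d$ from Theorem~\ref{thm:warmup}.

\begin{theorem}\label{thm:partite}
Let $\Delta=k/m$, and suppose that $\Delta\le c/\ln^3N$. Every $(q,Q)$-algorithm for the partite problem has advantage $O(\sqrt{\rho C}+\Delta\ln N)$.
\end{theorem}

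Put $t=\lceil\log_2N\rceil$ and $\eta=1/(8(t+1))$, so that $1/\eta=O(\ln N)$. For small enough $c$, we have
\begin{equation}\label{eq:small}
\sum_u\bp_u^2\le\Delta\le1,\qquad \frac{\sqrt{\Delta\ln N}}{\eta}\le\frac1{100},\qquad \frac1m\le\frac\eta2 .
\end{equation}

\subsection{Layers of Side Information}
We generate random \emph{layers} $Y=(Y^{(0)},\dots,Y^{(t)})$ jointly with $S$. Each layer has one sign $Y^{(j)}_{uv}\in\{-1,1\}$ for every \emph{ordered} pair $u\sim v$. Define
\[
p^{(-1)}=0,\qquad p^{(j)}=\E\big[S\mid Y^{(0)},\dots,Y^{(j-1)}\big],\qquad \delta^{(j)}=p^{(j)}-p^{(j-1)}\qquad(0\le j\le t).
\]
In particular, $p^{(0)}=\delta^{(0)}=\bp$. Let $\cG_j$ be the event that
\[
|\delta^{(i)}_u|\le4^{-i}\bp_u\quad\text{for all vertices $u$ and all $0\le i\le j$}.
\]
This event is determined by the layers before $Y^{(j)}$, and $\cG_0$ always holds. On $\cG_j$ we have $p^{(j)}_u\le\frac43\bp_u$.

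Given $S$ and the earlier layers, the signs of $Y^{(j)}$ are independent, with means
\[
b^{(j)}_{uv}=
\begin{cases}
-S_u\delta^{(j)}_v/\eta&\text{if $\cG_j$ holds and $j<t$,}\\
p^{(t)}_up^{(t)}_v/(2\eta)&\text{if $\cG_j$ holds and $j=t$,}\\
0&\text{if $\cG_j$ fails.}
\end{cases}
\]
By~\eqref{eq:small}, $|b^{(j)}_{uv}|\le1/2$. Every sequence of layers thus has positive probability, and we may regard $p^{(j)}$ and $\cG_j$ as fixed functions of the layers.

The posterior distribution of $S$ is explicit. Suppose that $j<t$ and $\cG_j$ holds, and put
\[
\Lambda_u=\prod_{v\sim u}\big(1-Y^{(j)}_{uv}\delta^{(j)}_v/\eta\big),\qquad Z_i=\sum_{u\in V_i}p^{(j)}_u\Lambda_u .
\]
Given $S$ and the earlier layers, $Y^{(j)}$ has density $\prod_{u:S_u=1}\Lambda_u$ with respect to uniform signs. By Bayes' rule and induction, the choices in different parts remain independent, and
\begin{equation}\label{eq:bayes}
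p^{(j+1)}_u=p^{(j)}_u\Lambda_u/Z_i\qquad(u\in V_i).
\end{equation}
In all other cases, the layer is independent of $S$ given the earlier layers, so the posterior does not change. Consequently, given all of $Y$, the choices in different parts are independent and $S$ has mean $p^{(t)}$.

\begin{lemma}\label{lem:layers}
The law of $Y$ is within total variation distance $2\Delta/\eta$ of uniform. Moreover, $\cG_t$ fails with probability $O(\Delta/\eta)$.
\end{lemma}
\begin{proof}
Put $\kappa_j=4^{-j}\sqrt\Delta/\eta$. On $\cG_j$, we have $\sum_v(\delta^{(j)}_v/\eta)^2\le\kappa_j^2$ and $\sum_u(p^{(j)}_u)^2\le\frac{16}9\Delta$.

Fix $j<t$ and earlier layers for which $\cG_j$ holds. After averaging over $S$, the layer $Y^{(j)}$ has density $\prod_iZ_i$ with respect to uniform signs. Under uniform signs, the $\Lambda_u$ are independent, with mean $1$ and second moment at most $\exp(\kappa_j^2)\le1+2\kappa_j^2$. By~\eqref{eq:kl}, the conditional divergence of this layer from uniform is at most
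\[
\sum_i\ln\E Z_i^2\le2\kappa_j^2\sum_u(p^{(j)}_u)^2\le4\cdot16^{-j}\Delta^2/\eta^2 .
\]
The last layer contributes at most $\sum_{u,v}(b^{(t)}_{uv})^2\le\Delta^2/\eta^2$. A layer for which $\cG_j$ fails contributes zero. By the chain rule, the total divergence is at most $6\Delta^2/\eta^2$, and Pinsker's inequality gives the first claim.

For the second claim, first let all layers be uniform. Fix $j<t$ and earlier layers for which $\cG_j$ holds. By Hoeffding's inequality and a union bound, except with probability $2N^{-7}$, every vertex $u$ satisfies
\[
\Big|\sum_{v\sim u}Y^{(j)}_{uv}\delta^{(j)}_v/\eta\Big|\le4\kappa_j\sqrt{\ln N}.
\]
We have $|\ln(1-a)+a|\le a^2$ for $|a|\le1/2$. Together with~\eqref{eq:small}, this gives
\[
|\ln\Lambda_u|\le4\kappa_j\sqrt{\ln N}+\kappa_j^2\le4^{-j}/20 .
\]
The same bound holds for $|\ln Z_i|$, because $Z_i$ is a convex combination of the $\Lambda_u$. Now~\eqref{eq:bayes} gives
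\[
|\delta^{(j+1)}_u|\le\tfrac43\bp_u\big(\exp(4^{-j}/10)-1\big)\le4^{-j-1}\bp_u ,
\]
so $\cG_{j+1}$ holds. Thus, for uniform layers, $\cG_t$ fails with probability at most $2tN^{-7}$. This is $O(\Delta/\eta)$, since $\Delta\ge1/N$. The first claim transfers the bound to the true law of $Y$.
\end{proof}

\subsection{Coupling the Two Hypotheses}
We use the layers to define two product distributions. For $e\notin\cE_H$, put $\mu_e=\nu_e=1/2$. For $e=uv\in\cE_H$, put
\begin{align*}
\mu_e&=\frac12\prod_{j=0}^t\big(1+\eta Y^{(j)}_{uv}\big)\big(1+\eta Y^{(j)}_{vu}\big),\\
\Pi_e&=\prod_{j=0}^t\big(1+\eta b^{(j)}_{uv}\big)\big(1+\eta b^{(j)}_{vu}\big),\\
\nu_e&=\mu_e\,(1-S_uS_v)/\Pi_e .
\end{align*}
Since $2(t+1)\eta=1/4$, both $2\mu_e$ and $\Pi_e$ lie in $[3/4,\exp(1/4)]$. Therefore $\mu_e\in[1/4,3/4]$ and $\nu_e\in[0,1]$. Note that $\mu$ depends only on $Y$. Given $(S,Y)$, draw $x\sim\Ber(\mu)$ and $x'\sim\Ber(\nu)$.

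\begin{lemma}\label{lem:marginals}
The law of $x'$ is exactly $P_1$, and $\TV(x,P_0)\le2\Delta/\eta$.
\end{lemma}
\begin{proof}
For $J\subseteq\cE$, we have $\E[\prod_{e\in J}x'_e\mid S]=\E[\prod_{e\in J}\nu_e\mid S]$. The product on the right equals
\begin{equation}\label{eq:moment}
2^{-|J|}\prod_{uv\in J\cap\cE_H}(1-S_uS_v)
\end{equation}
times a product of ratios $(1+\eta Y^{(j)}_{uv})/(1+\eta b^{(j)}_{uv})$ over distinct triples $(j,u,v)$. Given $S$ and the layers before $j$, the ratios with index $j$ are independent with mean $1$, and those with smaller index are fixed. Integrating out the layers in the order $t,t-1,\dots,0$ leaves~\eqref{eq:moment}. This is the corresponding moment of $P_1$ given $S$, and these moments determine a distribution on $\{0,1\}^{\cE}$.

If $Y$ were uniform, the $\mu_e$ would be independent with mean $1/2$, and $x$ would have law $P_0$. The second claim therefore follows from Lemma~\ref{lem:layers}.
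\end{proof}

The next lemma shows that the layers cancel the degree terms.

\begin{lemma}\label{lem:residual}
Condition on any value of $Y$ in $\cG_t$. Then $\mu$ and $\nu$ satisfy the hypotheses of Theorem~\ref{thm:tool} with $\lambda=O(\rho)$.
\end{lemma}
\begin{proof}
All expectations below are conditional on $Y$. Write $p=p^{(t)}$, $\xi=S-p$, and $a_u=S_u+\bp_u$. Then $a_u\le2$, $|\xi_u|\le\frac43a_u$, and $\sum_ua_u=2k$. If $u\sim v$, then $u$ and $v$ lie in different parts, so
\begin{equation}\label{eq:aa}
\E[a_ua_v]=(p_u+\bp_u)(p_v+\bp_v)\le6\rho .
\end{equation}

Fix $e=uv\in\cE_H$, and consider the $2(t+1)$ numbers $\eta b^{(j)}_{uv}$ and $\eta b^{(j)}_{vu}$. Their sum telescopes to $-\Gamma_e$, where
\[
\Gamma_e=S_up^{(t-1)}_v+S_vp^{(t-1)}_u-p_up_v .
\]
The sum $B_e$ of their absolute values is at most $1/4$, and on $\cG_t$ it also satisfies
\[
B_e\le\tfrac43(S_u\bp_v+S_v\bp_u)+\tfrac{16}9\bp_u\bp_v\le\tfrac43(a_u\bp_v+a_v\bp_u).
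\]
Hence both $B_e=O(a_ua_v)$ and $B_e=O(1/m)$. Expanding the product $\Pi_e$ gives
\[
|\Pi_e-1+\Gamma_e|\le\exp(B_e)-1-B_e\le B_e^2=O(a_ua_v/m),
\qquad 1/\Pi_e=1+O(1/m).
\]
Since $|S_uS_v-\Gamma_e|=O(a_ua_v)$, it follows that
\[
\mu_e-\nu_e=\mu_e\,\frac{S_uS_v+\Pi_e-1}{\Pi_e}=\mu_e(S_uS_v-\Gamma_e)+O(a_ua_v/m).
\]
Next, we have the identity
\[
S_uS_v-\Gamma_e=\xi_u\xi_v+S_u\delta^{(t)}_v+S_v\delta^{(t)}_u .
\]
Each of the last two terms has absolute value at most $4^{-t}a_ua_v\le a_ua_v/m$. We conclude that
\begin{equation}\label{eq:residual}
\mu_e-\nu_e=\mu_e\xi_u\xi_v+R_e,\qquad |R_e|=O(a_ua_v/m).
\end{equation}

Condition (i) follows from~\eqref{eq:aa} and~\eqref{eq:residual}. For condition (ii), recall that $\mu$ is fixed. Lemma~\ref{lem:moments} gives
\[
\E\Big(\sum_{uv\in\cE_H}\theta_{uv}\mu_{uv}\xi_u\xi_v\Big)^2\le\sum_{uv\in\cE_H}\theta_{uv}^2p_up_v\le2\rho\|\theta\|^2 .
\]
For the remainder, Cauchy--Schwarz gives
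\[
\Big(\sum_{e\in\cE_H}\theta_eR_e\Big)^2\le O(m^{-2})\Big(\sum_{uv\in\cE_H}\theta_{uv}^2a_ua_v\Big)\Big(\sum_{uv\in\cE_H}a_ua_v\Big).
\]
The last factor is always at most $4k^2$. By~\eqref{eq:aa}, the expectation is $O(\Delta^2\rho\|\theta\|^2)$, and $\Delta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Fix a deterministic algorithm. Conditioned on any $Y\in\cG_t$, Theorem~\ref{thm:tool} and Lemma~\ref{lem:residual} show that $T(x)$ and $T(x')$ are within distance $O(\sqrt{\rho C})$. Averaging over $Y$ and using Lemma~\ref{lem:layers},
\[
\TV(T(x),T(x'))=O(\sqrt{\rho C}+\Delta/\eta).
\]
By Lemma~\ref{lem:marginals}, $x'$ has law $P_1$ and $x$ is within $2\Delta/\eta$ of $P_0$. Since $1/\eta=O(\ln N)$, the theorem follows.
\end{proof}

Substituting~\eqref{eq:pcparams}, so that $\Delta\le2k^2/n$, gives our main result.

\begin{corollary}\label{cor:pc}
There is an absolute constant $c>0$ such that the following holds for $2\le k\le c\sqrt n/\log^{3/2}n$. Every adaptive randomized $(q,Q)$-algorithm for \PC{} has advantage
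\[
O\Big(\frac kn\sqrt{q\log Q}+\frac{k^2\log n}n\Big).
\]
In particular, solving \PC{} requires $\Omega(n^2/(k^2\log n))$ queries in the linear sketching and $\uMv$ models, and $\Omega(n/(k^2\log n))$ queries in the $\Mv$ model.
\end{corollary}

Together with Section~\ref{sec:upper}, this shows that the complexity in the first two models is $\wt\Theta(n^2/k^2)$ for $10\log n\le k\le c\sqrt n/\log^{3/2}n$.

\section{Bipartite Planted Clique}\label{sec:bpc}
\begin{theorem}\label{thm:bpc}
Let $r\ge s\ge1$, and suppose that a $(q,Q)$-algorithm solves \BPC.
\begin{itemize}
\item If $r\le c\sqrt n/\log^{3/2}n$, then $q\log Q=\Omega(n^2/(rs))$.
\item If $rs\le cn$, then $q\log Q=\Omega(n^2/(r^2s))$.
\end{itemize}
\end{theorem}
\begin{proof}
Randomly partition the left vertices into $r$ nearly equal parts and the right vertices into $s$ nearly equal parts, and take $H=K_{r,s}$. The average of $P_1$ over the partition is the planted distribution of \BPC. The parameters are
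\[
N=2n,\qquad k\le2r,\qquad m\ge n/(2r),\qquad \rho\le4rs/n^2,\qquad d=r,\qquad h=rs .
\]
In the first case, Theorem~\ref{thm:partite} bounds the advantage by $O(\sqrt{rsC}/n+r^2\log n/n)$. In the second case, Theorem~\ref{thm:warmup} bounds it by $O(\sqrt{r^2sC}/n+rs/n)$. For small $c$, the second term in each bound is a small constant, while the advantage is at least $4/5$.
\end{proof}

Both bounds match the algorithms of Section~\ref{sec:upper} up to logarithmic factors, in the ranges where those algorithms apply. Thus, when $\log n\ll s\le\sqrt n/\log^2 n$, the complexity drops by a factor of $\wt\Theta(\sqrt n)$ as $r$ crosses a polylogarithmic window around $\sqrt n$.

\subsection{Finding the Biclique}
\begin{corollary}
For $r=s=k$ with $3\log_2n\le k\le c\sqrt n/\log^{3/2}n$, solving \FindBPC{} requires $\Omega(n^2/(k^2\log n))$ linear sketching queries.
\end{corollary}
\begin{proof}
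Run the algorithm on a \BPC{} instance, stopping if it exceeds its query budget. Use one more query to count the edges between the two sets it outputs, and accept if they form a $k\times k$ biclique. A uniform bipartite graph contains such a biclique with probability at most $n^{2k}2^{-k^2}=o(1)$. So this procedure solves \BPC, and Theorem~\ref{thm:bpc} applies.
\end{proof}

\section{Conclusion}
We showed that, up to logarithmic factors, adaptive linear sketches are no better than edge probes at detecting a planted clique of size at most $c\sqrt n/\log^{3/2}n$. This answers the question of~\cite{RWYZ21} throughout the range $k=n^\gamma$, $0<\gamma<1/2$, of their theorem. It also separates planted clique from their promise variant by a factor of $\wt\Theta(k^2)$. Theorem~\ref{thm:tool} makes no reference to graphs and may be useful for other planted problems.

Several questions remain open. For $k$ between $c\sqrt n/\log^{3/2}n$ and $c\sqrt n$, we only know that the complexity lies between $\wt\Omega(\sqrt n)$ and $\wt O(n)$. In the $\Mv$ model, it lies between $\wt\Omega(n/k^2)$ and $O(n/k)$. Finally, our proof depends on linearity, and it would be interesting to obtain an $\wt\Omega(n^2/k^2)$ memory bound for general multi-pass streaming algorithms.

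\end{document}
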